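\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}[section]
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\h}{{\rm h}}
\newcommand{\e}{{\rm e}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}

\begin{document}
\title[The Scott--Styer conjecture near smooth numbers]
{The conjecture of Scott and Styer \\ for bases close to smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Styer conjectured a complete list of the coprime triples $(a,b,c)$ for which $a^x+b^y=c^z$ has more than one solution in positive integers. Miyazaki, Scott and Styer proved that each fixed prime $c=2^r\cdot3+1$ admits only finitely many counterexamples, which can be effectively determined. We prove this for all $r$ together, whether or not $c$ is prime. Hence the conjecture holds without exception for all large $r$. The same is true for all $c$ within distance $c^{\delta}$ of an integer composed of given primes, for a suitable $\delta>0$. Finiteness persists for the distance $c^{1-\varepsilon}$, and for all $c$ with a bounded number of nonzero digits in a given base. No computer calculation is used.
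\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

For pairwise coprime integers $a,b,c$ greater than 1, let $N(a,b,c)$ be the number of solutions to
\begin{equation}\label{eq-abc}
a^x+b^y=c^z
\end{equation}
in positive integers $x,y,z$. Extending a theorem of Bennett \cite{Be} on Pillai's equation, Miyazaki and Pink \cite{MP} showed that $N(a,b,c)\le2$ unless $\{a,b\}=\{3,5\}$ and $c=2$. The triples with more than one solution are expected to be the following \cite{ScSt}.

\begin{conj}[Scott and Styer]\label{conj}
If none of $a,b,c$ is a perfect power and $N(a,b,c)>1$, then, up to the order of $a$ and $b$, the triple $(a,b,c)$ has the form $(2,2^r-1,2^r+1)$ or is one of
\begin{gather*}
(3,5,2),\ (3,13,2),\ (2,5,3),\ (2,7,3),\ (2,3,11),\ (3,10,13),\ (2,3,35),\\
(2,89,91),\ (2,5,133),\ (2,3,259),\ (3,13,2200),\ (2,91,8283).
\end{gather*}
\end{conj}

We call $(a,b,c)$ \emph{sporadic} if $N(a,b,c)>1$ and neither $(a,b,c)$ nor $(b,a,c)$ has the form $(2,2^r-1,2^r+1)$. Perfect powers are allowed here. The conjecture predicts that there are only finitely many sporadic triples.

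Most earlier work treats one value of $c$ at a time. Le and Miyazaki \cite{LM} proved, ineffectively, that each $c$ occurs in only finitely many sporadic triples. Effective results were obtained by Miyazaki and Pink \cite{MP2,MP3} and by Miyazaki, Scott and Styer \cite{MSS}.

\begin{prop}\label{prop-known}
The sporadic triples with a given value of $c$ can be effectively determined in each of the following cases\,{\rm:}
\begin{itemize}
\item $c$ is divisible by a power of $2$ or of $3$ exceeding $\sqrt c$\,{\rm;}
\item $c$ is a prime of the form $2^r+1$\,{\rm;}
\item $c$ is a prime of the form $2^r\cdot3+1$.
\end{itemize}
\end{prop}

The last case is \cite[Theorem 1]{MSS}. Its bound depends on $r$, so it leaves open the possibility that all but a few of these primes give counterexamples. The conjecture is proved in \cite{MP2} for infinitely many $c$ divisible by high powers of 2 or 3. The primes for which the papers above record a complete proof are $2,3,5,7,13,17,97,257$ and $65537$.

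Our first result gives a bound which is independent of $c$. A positive rational number is called \emph{$P$-smooth} if its numerator and denominator have no prime factor greater than $P$.

\begin{thm}\label{th-1}
For every integer $P\ge2$ there are effectively computable positive numbers $\delta$ and $C$, depending only on $P$, with the following property. If $(a,b,c)$ is sporadic and $|c-t|\le c^{\delta}$ for some $P$-smooth integer $t$, then $\max\{a,b,c\}<C$.
\end{thm}

\begin{cor}\label{cor-1}
Let $k\ge1$, $g\ge2$ and $d$ be fixed integers. There are only finitely many sporadic triples such that $c=k g^r+d$ for some $r\ge0$, and they can be effectively determined. In particular, there is an effectively computable absolute constant $r_0$ such that Conjecture~$\ref{conj}$ is true for $c=2^r\cdot3+1$ and for $c=2^r+1$ whenever $r\ge r_0$.
\end{cor}

No primality is assumed. The case $t=c$ of Theorem \ref{th-1} makes the theorem of Le and Miyazaki effective for every $c$.

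Our second result concerns a much larger set. For a positive real algebraic number $\alpha\ne1$, let $\h(\alpha)$ be its absolute logarithmic height, and put
\[
w(\alpha)=\max\{1,\,-\log|\log\alpha|\}.
\]

\begin{definition}\rm
An integer $c>1$ is \emph{$P$-sparse} if $c=\tau\varrho_1\cdots\varrho_n$, where $0\le n\le P$, the number $\tau$ is $P$-smooth, and the $\varrho_j\neq1$ are positive rational numbers with $\h(\varrho_j)\le P\min\{w(\varrho_j),\,\log c\}$.
\end{definition}

\begin{thm}\label{th-2}
For every integer $P\ge2$ there are only finitely many sporadic triples in which $c$ is $P$-sparse. Those for which equation \eqref{eq-abc} has a solution with $z>1$ can be effectively determined.
\end{thm}

\begin{cor}\label{cor-2}
Fix $\varepsilon>0$ and integers $P,g,n\ge2$. Conjecture $\ref{conj}$ is true for every sufficiently large $c$ with one of the following properties\,{\rm:}
\begin{itemize}
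\item[\rm(i)] $|c-t|\le c^{1-\varepsilon}$ for some $P$-smooth integer $t$\,{\rm;}
\item[\rm(ii)] $c$ has at most $n$ nonzero digits in base $g$.
\end{itemize}
\end{cor}

With $\varepsilon=0$, condition (i) would hold for every $c$. By \cite{In}, the interval $[2^r,2^r+2^{2r/3}]$ contains a prime for all large $r$, so the conjecture holds for infinitely many primes $c$. Two solutions to Pillai's equation $c^z-b^y=a$ have different values of $z$, so for that equation Theorem \ref{th-2} is entirely effective.

We do not prove Conjecture \ref{conj} in full, and we have not computed $r_0$.

\section{Outline of the paper}

Sections \ref{sec-not} to \ref{sec-prep} contain notation, quoted results, and the first consequences of having two solutions $(x,y,z)$ and $(X,Y,Z)$.

In Section \ref{sec-runge} we bound $a,b,c$ in terms of $x,y,X,Y$. This uses an auxiliary polynomial in two variables, in the spirit of Runge's method in higher dimension (cf.~\cite{Lev}). It may be seen as a version of arbitrary order of the key congruence in the proof of \cite[Theorem 1]{MSS}.

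It then remains to bound $x,y,X,Y$ independently of $c$. This leads to linear forms such as $x\log a-z\log c$, for which the usual estimates give only $x\ll\log c$. In Section \ref{sec-lin} we prove an estimate in which a number very close to 1 contributes only a bounded factor, however large its height. In Section \ref{sec-exp} we apply it to the factors of a sparse number. This bounds the exponents except in one case with $z=Z=1$. That case is treated in Section \ref{sec-proofs}, where the proofs are completed. The last section states two open problems.

\section{Notation}\label{sec-not}

The constants implied by $\ll$, $\asymp$ and $O$ are effectively computable, and their dependence is indicated in each section. A quantity is \emph{large} if it exceeds a suitable constant of the same kind. We write $\nu_M$ for the $M$-adic valuation.

For $s\ge1$, the symbol $\LL(s)$ stands for $(\log3s)^{O(1)}$, where the exponent may change at each occurrence. Note that $s\ll s'\LL(s)$ with $s'\ge1$ implies $s\ll s'\LL(s')$. In particular, $s\ll\LL(s)$ implies $s\ll1$.

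For a positive real algebraic number $\alpha\ne1$ of degree at most $D$, put
\[
q(\alpha)=\max\{1,\,\h(\alpha)/w(\alpha)\}.
\]
We have $|\log\alpha|\le D\,\h(\alpha)$ and $\h(\alpha)\gg_D1$. Liouville's inequality gives $w(\alpha)\ll_D\h(\alpha)$, so that $q(\alpha)\asymp_D\h(\alpha)/w(\alpha)$.

\section{Tools}\label{sec-tools}

Besides the theorems of Zsigmondy \cite{Zs} on primitive divisors and of Mih\u{a}ilescu \cite{Mih} on Catalan's equation, we use the following results.

\begin{prop}[Hu and Le \cite{HuLe}]\label{prop-HL}
Every solution to \eqref{eq-abc} satisfies $\max\{x,y,z\}\ll(\log\max\{a,b,c\})^3$, with an absolute constant.
\end{prop}

\begin{prop}[Bugeaud {\cite[Theorem 2]{Bu}}]\label{prop-Bu}
Let $M>1$ be an integer. Let $\xi_1,\xi_2$ be multiplicatively independent positive rational numbers congruent to $1$ modulo $M$, and also modulo $4$ if $M$ is even. Let $H_j\ge\max\{\h(\xi_j),\log M\}$. For coprime positive integers $b_1,b_2$, and $b'=b_1/H_2+b_2/H_1$,
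\[
\nu_M(\xi_1^{b_1}-\xi_2^{b_2})\le\frac{53.6\,H_1H_2}{\log^4M}\,\max\{\log(b'\log M)+0.64,\ 4\log M\}^2.
\]
\end{prop}

\begin{prop}[Skolem \cite{Sk}, Walsh \cite{Wal}]\label{prop-Sk}
Let $\Phi$ be an irreducible polynomial in two variables over $\mathbb Q$ with $\Phi(0,0)=0$. The coprime positive integers $a,b$ with $\Phi(a,b)=0$ are effectively bounded in terms of $\Phi$.
\end{prop}

\begin{prop}[Kotov \cite{Ko}; cf.~{\cite[Ch.\,8]{ShTi}}]\label{prop-Ko}
Let $m,n\ge2$ be integers with $mn\ge6$. The coprime positive integers $a,c$ for which $c^m-a^n$ is $P$-smooth are effectively bounded in terms of $m,n,P$.
\end{prop}

\begin{prop}[Ridout \cite{Ri}]\label{prop-Ri}
Let $\xi$ be a real algebraic irrational and $\varepsilon>0$. There are only finitely many $P$-smooth integers $s$ such that $\xi s$ is within $s^{-\varepsilon}$ of an integer.
\end{prop}

The last result is Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}, without multiplicities, for the group $\mathbb G_a^m\times\mathbb G_m\subset(\mathbb P^1)^{m+1}$. We have kept only one term of the multihomogeneous Hilbert polynomial of the obstructing subgroup.

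\begin{prop}\label{prop-Ph}
Let $\Sigma$ be a finite subset of the group $\mathbb C^m\times\mathbb C^\times$ containing the identity, and let $T_1,\dots,T_m,L$ be positive integers. Suppose that a nonzero polynomial, of degree at most $T_j$ in the $j$th additive variable $z_j$ and at most $L$ in the multiplicative variable, vanishes at all sums of $m+1$ elements of $\Sigma$. Then there is a linear subspace $V'\subset\mathbb C^m$ such that one of the following holds whenever $(z_j)_{j\in J'}$ is a system of coordinates on $V'$.
\begin{itemize}
\item[\rm(i)] $V'\ne\mathbb C^m$, and $\Sigma$ meets at most $(m+1)!\prod_{j\notin J'}T_j$ cosets of $V'\times\mathbb C^\times$.
\item[\rm(ii)] $\Sigma$ meets at most $(m+1)!\,L\prod_{j\notin J'}T_j$ cosets of $V'\times\{1\}$.
\end{itemize}
\end{prop}

\section{Preparations for the proofs}\label{sec-prep}

In this section and in Sections \ref{sec-runge}, \ref{sec-exp} and \ref{sec-proofs}, the triple $(a,b,c)$ is sporadic, and
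\begin{equation}\label{sys}
a^x+b^y=c^z=:u,\qquad a^X+b^Y=c^Z=:v
\end{equation}
with $(x,y,z)\ne(X,Y,Z)$. Since our aim is to bound $\MM:=\max\{a,b,c\}$, we always assume that $\MM$ is large. Note that $\min\{u,v\}\ge\MM$.

\begin{lem}\label{lem-minors}
The three ratios $X/x$, $Y/y$, $Z/z$ are distinct.
\end{lem}

\begin{proof}
Suppose that two of them equal $j/i$, in lowest terms. Then $i\ne j$, and we may assume $i<j$. If $X/x=Y/y$, then $a_1^i+b_1^i$ and $a_1^j+b_1^j$ have the same prime factors, where $a_1=a^{x/i}$ and $b_1=b^{y/i}$. This contradicts Zsigmondy's theorem.

By symmetry it remains to consider $X/x=Z/z$. With $c_1=c^{z/i}$, both $c_1^i-a_1^i$ and $c_1^j-a_1^j$ are powers of $b$. Zsigmondy's theorem shows that $j=2$ and that $c_1+a_1$ is a power of 2. Hence so are $b$ and $c_1-a_1$, which gives $(a_1,b,c_1)=(2^r-1,2,2^r+1)$. As $\MM$ is large, Mih\u{a}ilescu's theorem gives $a=a_1$ and $c=c_1$, so the triple is not sporadic.
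\end{proof}

The next lemma follows the idea of Miyazaki and Pink \cite{MP2} of applying Proposition \ref{prop-Bu} with a large modulus supplied by the smaller solution.

\begin{lem}\label{lem-madic}
Let $s_1,s_2,m>1$ be pairwise coprime integers, and let $i,j,I,J,e,E$ be positive integers with $e\le E$ and $iJ\ne Ij$. Assume that
\[
s_1^i\equiv\pm s_2^j\pmod{m^e},\quad s_1^I\equiv\pm s_2^J\pmod{m^E},\quad \max\{s_1^I,s_2^J\}\le m^{\kappa E}.
\]
Then $eE\log^2m\ll_\kappa|iJ-Ij|\log s_1\log s_2$.
\end{lem}

\begin{proof}
Put $M=m^e$, $\beta_1=(s_1^i/s_2^j)^2$ and $\beta_2=(s_1^I/s_2^J)^2$. All elements of the group $\langle\beta_1,\beta_2\rangle$ satisfy the congruences in Proposition \ref{prop-Bu}, so those different from 1 have height at least $\log M$. The map $s_1^{p}s_2^{p'}\mapsto(p\log s_1,p'\log s_2)$ identifies this group with a plane lattice of determinant $4|iJ-Ij|\log s_1\log s_2$, on which height and length are comparable. Take a reduced basis $\xi_1,\xi_2$, with heights $H_1,H_2$. After inverting these if necessary, $\beta_2=\xi_1^{b_1}\xi_2^{-b_2}$ with coprime $b_1,b_2\ge0$, and
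\[
H_1H_2\ll|iJ-Ij|\log s_1\log s_2,\qquad b_1H_1+b_2H_2\ll\h(\beta_2)\ll E\log m.
\]
It suffices to bound $T=eE(\log^2m)/(H_1H_2)$. If $b_1b_2=0$, then one of the $H_j$ equals $\h(\beta_2)\ge E\log m$, and $T\le1$. Otherwise we apply Proposition \ref{prop-Bu}. Its left side is at least $E/(2e)$, and $b'\log M\ll T$. Hence $T\ll\log^2(2+T)$, so that $T\ll1$.
\end{proof}

By Lemma \ref{lem-minors} and the symmetry of $a$ and $b$, we may assume that
\begin{equation}\label{Delta}
\Delta:=xY-Xy>0.
\end{equation}
Lemma \ref{lem-madic} with $(s_1,s_2,m)=(a,b,c)$ gives
\[
\frac{\log a^x}{\log u}\cdot\frac{\log b^Y}{\log v}-\frac{\log a^X}{\log v}\cdot\frac{\log b^y}{\log u}\gg1.
\]
The four fractions lie between 0 and 1. Therefore
\begin{equation}\label{large-terms}
x\log a\gg\log u,\qquad Y\log b\gg\log v,
\end{equation}
and at least one of the following holds:
\[
{\rm(I)}\ \ \log(u/b^y)\gg\log u,\qquad\qquad{\rm(II)}\ \ \log(v/a^X)\gg\log v.
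\]
The exchange
\begin{equation}\label{swap}
(a,x,X,z)\longleftrightarrow(b,Y,y,Z)
\end{equation}
preserves \eqref{sys}, \eqref{Delta} and \eqref{large-terms}, and it interchanges (I) and (II).

\section{The case of bounded exponents}\label{sec-runge}

In this section $c$ is arbitrary, and the implied constants depend only on the number $M$ in the following statement.

\begin{prop}\label{prop-bounded}
If $\max\{x,y,X,Y\}\le M$, then $\MM\ll1$.
\end{prop}

Let $\mathsf a,\mathsf b$ be indeterminates, and put $\mathsf u=\mathsf a^x+\mathsf b^y$ and $\mathsf v=\mathsf a^X+\mathsf b^Y$.

\begin{lem}\label{lem-curve}
We have $v^m=\lambda u^n$ for some coprime positive integers $m,n\ll1$ and some positive rational number $\lambda$ with $\h(\lambda)\ll1$.
\end{lem}

\begin{proof}
Since $\Delta<xY$, there is a positive integer $K\ll1$ with $xYK^2>\Delta(K+2)^2$. Consider the following sets of pairs of nonnegative integers:
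\[
\mathcal E=\{(i,j):u^{i/x}v^{j/Y}\le(uv)^K\},\qquad
\mathcal F=\{(i,j):u^iv^j<(uv)^{K+1}\}.
\]
As $v\le u^M$ and $u\le v^M$, they lie in a bounded region. Put $\Omega=\log^2(uv)/(2\log u\log v)$. Comparison with areas of triangles gives $|\mathcal E|\ge xYK^2\Omega$ and $|\mathcal F|\le(K+2)^2\Omega$. Thus $|\mathcal E|>\Delta|\mathcal F|$.

Let $\mathcal R=\mathbb Q[\mathsf a^{\pm1},\mathsf b^{\pm1}]$. Modulo $(\mathsf u,\mathsf v)$ we have $\mathsf a^x\mathsf b^{-y}\equiv\mathsf a^X\mathsf b^{-Y}\equiv-1$, so $\mathcal R/(\mathsf u,\mathsf v)$ is spanned over $\mathbb Q$ by $\Delta$ monomials. It follows that the ideal generated by the $\mathsf u^i\mathsf v^j$ with $(i,j)\notin\mathcal F$ has codimension at most $\Delta|\mathcal F|$. It therefore contains a nonzero linear combination $F$ of the $\mathsf a^i\mathsf b^j$ with $(i,j)\in\mathcal E$. After clearing denominators, $F$ is a combination of the generators with coefficients in $\mathbb Z[\mathsf a^{\pm1},\mathsf b^{\pm1}]$. We may choose $F$ depending only on $x,y,X,Y,\mathcal E,\mathcal F$, hence from a computable finite set.

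For $(i,j)\notin\mathcal F$, the power $u^iv^j$ of $c$ is divisible by $(uv)^{K+1}$. Since $\gcd(ab,c)=1$, so is the integer $F(a,b)$. On the other hand, $a<u^{1/x}$ and $b<v^{1/Y}$ give $F(a,b)\ll(uv)^K$. Hence $F(a,b)=0$.

The functions $\mathsf u,\mathsf v$ are algebraically dependent on the curve $F=0$. Thus $G(u,v)=0$ for a nonzero integer polynomial $G$ from a computable finite set. Among the monomials of $G$, take the two with the largest values at $(u,v)$. The ratio of these values is $\ll1$, and it is a nonnegative power of $c$. So $u^iv^j$ is a bounded positive integer for some bounded $(i,j)\ne(0,0)$ in $\mathbb Z^2$. As $u,v$ are large, $ij<0$. Dividing $i,j$ by their greatest common divisor gives the assertion.
\end{proof}

Put $\rho=n/m$, $\rho_1=X/x$ and $\rho_2=Y/y$, so that $\rho_1<\rho_2$. By \eqref{sys} we have $u^{\rho_1}\ll v\ll u^{\rho_2}$. Together with Lemma \ref{lem-minors}, this shows that
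\begin{equation}\label{rho}
\rho_1\le\rho\le\rho_2,\qquad\text{and}\qquad\lambda\ne1\ \text{ if }\rho\in\{\rho_1,\rho_2\}.
\end{equation}
Write $\Psi:=\mathsf v^m-\lambda\mathsf u^n=\Phi\,\Phi^*$, where $\Phi$ is irreducible over $\mathbb Q$ and $\Phi(a,b)=0$. Up to scalars, $\Phi$ belongs to a computable finite set. Proposition \ref{prop-bounded} therefore follows from Proposition \ref{prop-Sk} and the next lemma.

\begin{lem}
$\Phi(0,0)=0$.
\end{lem}

\begin{proof}
Suppose not. Since $\Psi(0,0)=0$, the factor $\Phi^*$ is nonconstant.

\smallskip\noindent{\bf Step 1.} {\it The two factors have a common zero in $\mathbb C^2$.}
Give $\mathsf a,\mathsf b$ the weights $mY,nx$. According as $\rho_1<\rho<\rho_2$, $\rho=\rho_1$ or $\rho=\rho_2$, the part of $\Psi$ of highest weight is
\[
\mathsf b^{Ym}-\lambda\mathsf a^{xn},\qquad
(\mathsf a^X+\mathsf b^Y)^m-\lambda\mathsf a^{Xm},\qquad
\mathsf b^{yn}-\lambda(\mathsf a^x+\mathsf b^y)^n.
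\]
By \eqref{rho} it is squarefree. So the parts of highest weight of $\Phi$ and $\Phi^*$ are coprime, and have no common zero except the origin. Hence the plane curves $\Phi(s^{mY},t^{nx})=0$ and $\Phi^*(s^{mY},t^{nx})=0$ do not meet at infinity, and the claim follows from B\'ezout's theorem.

\smallskip\noindent{\bf Step 2.} {\it Position of the common zeros.}
Let $(a_0,b_0)$ be any common zero. It is a singular point of $\Psi=0$ other than the origin. By \eqref{rho}, neither $\Psi(0,\mathsf b)$ nor $\Psi(\mathsf a,0)$ has a nonzero multiple root, so $a_0b_0\ne0$. If one of $\mathsf u,\mathsf v$ vanishes at the point, then both do, and their Jacobian there is $-\Delta a_0^{x+X-1}/b_0\ne0$. They are then local coordinates, in which $\mathsf v^m-\lambda\mathsf u^n$ is an irreducible power series because $\gcd(m,n)=1$. This contradicts $\Psi=\Phi\,\Phi^*$.

So $f=\mathsf a^x/\mathsf u$ and $g=\mathsf a^X/\mathsf v$ take finite values $f_0,g_0\notin\{0,1\}$ at $(a_0,b_0)$. The logarithmic derivatives of $\mathsf v^m/\mathsf u^n$ vanish there, which gives $\rho_1g_0=\rho f_0$ and $\rho_2(1-g_0)=\rho(1-f_0)$. Therefore
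\[
g_0=\frac{\rho_2-\rho}{\rho_2-\rho_1},\qquad f_0=\frac{\rho_1g_0}{\rho}.
\]
Thus $\rho_1<\rho<\rho_2$ and $0<f_0,g_0<1$. Since $a_0^x/b_0^y$ and $a_0^X/b_0^Y$ are positive, $(|a_0|,|b_0|)$ is also a zero of $\Psi$ at which $(f,g)=(f_0,g_0)$.

\smallskip\noindent{\bf Step 3.} {\it The positive real zeros of $\Psi$.}
As $\Delta\ne0$, the map $(f,g)$ is an analytic diffeomorphism from the open positive quadrant onto $(0,1)^2$. On the quadrant,
\begin{equation}\label{fg}
\mathsf v=\frac{(f\mathsf u)^{\rho_1}}{g}=\frac{((1-f)\mathsf u)^{\rho_2}}{1-g}.
\end{equation}
Combining these with the weights $g_0$ and $1-g_0$ gives $\log(\mathsf v/\mathsf u^\rho)=\phi(f)-\psi(g)$, where
\begin{align*}
\phi(f)&=\rho f_0\log f+\rho(1-f_0)\log(1-f),\\
\psi(g)&=g_0\log g+(1-g_0)\log(1-g).
\end{align*}
These functions have negative second derivatives, tend to $-\infty$ at both ends of $(0,1)$, and have their maxima at $f_0$ and $g_0$. Hence $\phi(f_0)-\phi(f)=\xi(f)^2$ and $\psi(g_0)-\psi(g)=\eta(g)^2$ with increasing analytic diffeomorphisms $\xi,\eta\colon(0,1)\to\mathbb R$. By Step 2, the zero set of $\Psi$ in the quadrant is the level set through $(f_0,g_0)$. It is thus the union of the two connected analytic arcs $\xi=\eta$ and $\xi=-\eta$.

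On this set $\mathsf v=\lambda^{1/m}\mathsf u^\rho$, and \eqref{fg} becomes
\[
\lambda^{1/m}\mathsf u^{\rho-\rho_1}=\frac{f^{\rho_1}}{g},\qquad
\lambda^{-1/m}\mathsf u^{\rho_2-\rho}=\frac{1-g}{(1-f)^{\rho_2}}.
\]
At each point of the first arc we have $g\ge g_0$ or $f\le f_0$, so $\mathsf u\ll1$ there. Hence $(a,b)$ lies on the second arc only, and Step 2 shows that $\Phi^*(a,b)\ne0$. By analyticity, $\Phi$ vanishes on the whole second arc. At one end of it $f\to0$ and $g\to1$, so that $\mathsf u\to0$. This gives $\Phi(0,0)=0$, a contradiction.
\end{proof}

\section{Linear forms in logarithms of numbers close to 1}\label{sec-lin}

Shorey \cite{Sh} observed that estimates for linear forms in logarithms improve when all the numbers are close to 1. We need a version in which each number is credited with its own distance from 1, and we state it as a bound for an index. The proof uses Schneider's method with Laurent's interpolation determinants and Fel'dman's binomial polynomials, as presented in \cite{Wa}. The device of fixing an extremal subgroup in advance goes back to Philippon and Waldschmidt \cite{PW}.

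In this section $\mathbb K\subset\mathbb R$ is a number field of degree at most $D$. The implied constants and $\kappa_0,\dots,\kappa_3$ depend only on $n$ and $D$.

\begin{prop}\label{prop-index}
Let $\alpha_1,\dots,\alpha_n$ be multiplicatively independent positive elements of $\mathbb K$, and put $Q=q(\alpha_1)\cdots q(\alpha_n)$. If they generate a subgroup of finite index $N$ in a group $G$ of positive elements of $\mathbb K$, then $N\ll Q\,\LL(Q)$.
\end{prop}

\begin{proof}
Put $\lambda_j=\log\alpha_j$, $w_j=w(\alpha_j)$ and $h_j=q(\alpha_j)w_j=\max\{\h(\alpha_j),w_j\}$. We may assume $w_1\le\dots\le w_n$. Treating $w_j=1$ and $w_j>1$ separately, one finds
\begin{equation}\label{lambda}
|\lambda_j|/h_j\le D\,\e^{1-w_j}/w_j.
\end{equation}
The lattice $\Lambda=\{s\in\mathbb Q^n:\e^{s\cdot\lambda}\in G\}$ contains $\mathbb Z^n$ with index $N$, so $N\Lambda\subset\mathbb Z^n$. Let $A\ge1$ be a constant to be chosen in terms of $n,D$, and let $U$ be sufficiently large in terms of all the data. Put
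\begin{gather*}
B=1+\log(1+2(n+1)N),\qquad L=\big\lceil2\,(2n(A+1)B)^n\big\rceil,\\
S_j=\frac{U}{Lh_j},\qquad T_j=\Big\lfloor\frac{U}{Bw_j}\Big\rfloor.
\end{gather*}
Then $S_j\le2T_j$. For a linear subspace $V\subset\mathbb C^n$, let $\Sigma(V)$ be the set of $s\in\Lambda\cap V$ with $|s_j|\le S_j$ for all $j$. With $\kappa_0=2^{n+1}(n+1)!$, we shall show that
\begin{equation}\label{count}
|\Sigma(\mathbb C^n)|\le\kappa_0^{n+1}L\,T_1\cdots T_n.
\end{equation}
As $U\to\infty$, the left side is asymptotic to $2^nNS_1\cdots S_n$. So \eqref{count} gives $N\ll L^{n+1}Q\ll Q\,\LL(N)$, which implies the assertion. Suppose that \eqref{count} fails.

\smallskip\noindent{\bf Step 1.} {\it Choice of a subspace.}
Let $J(V)$ be the set of $j$ such that the coordinate $z_j$, restricted to $V$, is not a linear combination of $z_1,\dots,z_{j-1}$. Then $(z_j)_{j\in J(V)}$ is a system of coordinates on $V$, and $J(V')\subset J(V)$ if $V'\subset V$. The function
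\[
\mu(V)=|\Sigma(V)|\prod_{j\in J(V)}(\kappa_0T_j)^{-1}
\]
takes finitely many values. Fix $V$ at which it is maximal, and write $J=J(V)$. Then $\mu(V)>\kappa_0L$, so $V\ne0$.

\smallskip\noindent{\bf Step 2.} {\it A nonzero determinant.}
Let $\Sigma^*$ be the set of sums of $n+1$ elements of $\Sigma(V)$. We claim that the $R=(L+1)\prod_{j\in J}(T_j+1)$ functions
\[
f_{\tau,\ell}(z)=\e^{\ell z\cdot\lambda}\prod_{j\in J}\binom{Nz_j}{\tau_j}\qquad(0\le\tau_j\le T_j,\ 0\le\ell\le L)
\]
are linearly independent on $\Sigma^*$. Otherwise Proposition \ref{prop-Ph} applies to the points $(s,\e^{s\cdot\lambda})$ of $V\times\mathbb C^\times$ with $s\in\Sigma(V)$. It yields a subspace $V'\subset V$, and we take $J'=J(V')$.

The numbers $\e^{s\cdot\lambda}$ are distinct. So case (ii) gives $\mu(V)\le(n+1)!\,L$, which is false. In case (i), note that two points of $\Sigma(V)$ in the same orthant and the same coset of $V'$ differ by an element of $\Sigma(V')$. Hence
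\[
|\Sigma(V)|\le2^n\,|\Sigma(V')|\,(n+1)!\prod_{j\in J\setminus J'}T_j.
\]
Since $J'\ne J$, this gives $\mu(V)\le\mu(V')/2$, contrary to the choice of $V$. The claim follows. Thus there are $R$ points $s\in\Sigma^*$ for which $\mathcal D=\det(f_{\tau,\ell}(s))$ is nonzero. As $\log R=o(U)$, we have $2^RR!\le\e^{RU}$.

\smallskip\noindent{\bf Step 3.} {\it Lower bound.}
For $s\in\Sigma^*$, each $\binom{Ns_j}{\tau_j}$ is an integer of absolute value at most
\[
\big(\e\,(1+N|s_j|/T_j)\big)^{T_j}\le\e^{BT_j}\le\e^U,
\]
and $\e^{s\cdot\lambda}$ is an element of $\mathbb K$ of height at most $\sum_j|s_j|h_j\le n(n+1)U/L$. So $\mathcal D$ is the value at $R$ such elements of an integer polynomial of degree at most $L$ in each variable and of length at most $R!\,\e^{nRU}$. Liouville's inequality gives
\[
\log|\mathcal D|\ge-\kappa_1RU.
\]

\smallskip\noindent{\bf Step 4.} {\it Upper bound.}
For $s\in\Sigma^*$ and $\ell\le L$, inequality \eqref{lambda} gives $|\ell s_j\lambda_j|\le\kappa_2U\e^{-w_j}/w_j$. For each $j\le n$, replace the factor $\e^{\ell z_j\lambda_j}$ of $f_{\tau,\ell}$ by the first $R_j=\lceil AU/w_j\rceil$ terms of its Taylor series. If $A\ge\e\kappa_2$, the error in this factor on $\Sigma^*$ is at most
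\[
\e^{\kappa_2U}\big(\e\,|\ell s_j\lambda_j|/R_j\big)^{R_j}\le\e^{\kappa_2U-w_jR_j}\le\e^{(\kappa_2-A)U}.
\]
We obtain polynomials $f^*_{\tau,\ell}$ such that, on $\Sigma^*$,
\[
|f^*_{\tau,\ell}|\le\e^{\kappa_3U},\qquad|f_{\tau,\ell}-f^*_{\tau,\ell}|\le\e^{(\kappa_3-A)U}.
\]
Give $z_j$ the weight $w_j$. These polynomials have weighted degree at most $n(A+1)U$. On $V$, each $z_i$ is a linear combination of the $z_j$ with $j\in J$ and $w_j\le w_i$. So their restrictions to $V$ are polynomials in $(z_j)_{j\in J}$ with the same bound for the weighted degree. They span a space of dimension at most
\[
\prod_{j\in J}\Big(\frac{n(A+1)U}{w_j}+1\Big)\le(2n(A+1)B)^n\prod_{j\in J}(T_j+1)\le\frac R2.
\]
Write each row of $\mathcal D$ as $f^*+(f-f^*)$ and expand. Every nonzero term has at least $R/2$ rows of the second kind. Hence
\[
\log|\mathcal D|\le(1+\kappa_3-A/2)\,RU.
\]
The constants $\kappa_1,\kappa_2,\kappa_3$ do not depend on $A$, so this contradicts Step 3 for large $A$.
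\end{proof}

\begin{lem}\label{lem-lin}
Let $\alpha_1,\dots,\alpha_n,\gamma$ be positive elements of $\mathbb K$ different from $1$. Assume that $q(\alpha_j)\le\Theta$ and $\h(\alpha_j)\le H$ for all $j$, and put $q=q(\gamma)$.
\begin{itemize}
\item[\rm(i)] Suppose that the $\alpha_j$ are multiplicatively independent and $\gamma=\prod\alpha_j^{r_j}$ with $r_j\in\mathbb Q$. Then the $r_j$ have a common denominator $\ll\Theta^{O(1)}$, and $r_j\ll\Theta^{O(1)}q\,\LL(q)$.
\item[\rm(ii)] Suppose that $\gamma/\xi^k\in\langle\alpha_1,\dots,\alpha_n\rangle$ for some positive $\xi\in\mathbb K$ and some positive integer $k$. Then
\[
w(\gamma)\ll\Theta^{O(1)}\max\{H,\,\h(\gamma)/k\}\,\LL(q).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $G=\langle\alpha_1,\dots,\alpha_n,\gamma\rangle$. The index $N$ of $\langle\alpha_1,\dots,\alpha_n\rangle$ in $G$ is a common denominator of the $r_j$. If $r_j\ne0$, replacing $\alpha_j$ by $\gamma$ gives an independent family which generates a subgroup of index $N|r_j|$. Apply Proposition \ref{prop-index} to both families.

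(ii) Choose a maximal independent subfamily of the $\alpha_j$. If $\gamma$ depends on it, then (i) gives $\h(\gamma)\ll\Theta^{O(1)}Hq\,\LL(q)$. If not, the subfamily and $\gamma$ generate a subgroup of finite index at least $k$ in $\langle\alpha_1,\dots,\alpha_n,\xi\rangle$, so that $k\ll\Theta^{O(1)}q\,\LL(q)$. In both cases the assertion follows from $q\asymp\h(\gamma)/w(\gamma)$.
\end{proof}

Taking $\xi=1$ and $k\to\infty$ in (ii), we recover a classical consequence of Baker's theory:
\begin{equation}\label{baker}
w(\gamma)\ll_P\LL(q(\gamma))\quad\text{for every $P$-smooth }\gamma\ne1.
\end{equation}

\section{Bounding the exponents for sparse $c$}\label{sec-exp}

In this section $c=\tau\varrho_1\cdots\varrho_n$ is $P$-sparse, with $\h(\varrho_1)\le\dots\le\h(\varrho_n)$. The implied constants depend only on $P$, and smooth means $P$-smooth. By the \emph{generators} we mean the primes up to $P$ together with the $\varrho_j$. Each generator $\alpha$ satisfies $q(\alpha)\ll1$ and $\h(\alpha)\ll\log c$.

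\begin{lem}\label{lem-key}
Let $s>1$ be an integer coprime to $c$, and let $k,l$ be positive integers with $s^k<c^l$. Put $\gamma=s^k/c^l$ and $q=q(\gamma)$, and assume that $w(\gamma)\gg\log c$. Then either $k\ll q\,\LL(q)$, or $s$ is smooth and $s^k=t^l$ for some positive integer $t$.
\end{lem}

\begin{proof}
Lemma \ref{lem-lin}\,(ii), applied to the generators, gives
\[
l\log c=\h(\gamma)\le q\,w(\gamma)\ll q\,\LL(q)\max\{1,l/k\}\log c.
\]
Thus $\min\{k,l\}\ll q\,\LL(q)$. We may therefore assume that $l\ll q\,\LL(q)$ and
\begin{equation}\label{klarge}
2\log c>k/l>(\log3q)^\kappa
\end{equation}
for a sufficiently large constant $\kappa$. Here the first inequality follows from $2^k<c^l$. As $\log3q\ge\log3>1$, the right side dominates each quantity $O(\LL(q))$ below, none of which depends on $\kappa$.

For $0\le i\le n$ put $c_i=\tau\varrho_1\cdots\varrho_i$ and $\beta_i=s^k/c_i^l$. Then $\h(\beta_i)\ll l\log c$. Suppose that
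\begin{equation}\label{induction}
\beta_i\ne1\quad\text{and}\quad w(\beta_i)\gg(\log c)/\LL(q),
\end{equation}
which is true for $i=n$. Then $q(\beta_i)\ll q\,\LL(q)$. Lemma \ref{lem-lin}\,(ii), applied to the primes up to $P$ and $\varrho_1,\dots,\varrho_i$, gives
\[
\log c\ll\max\{1,\ \h(\varrho_i),\ (l/k)\log c\}\,\LL(q),
\]
where the middle term is absent if $i=0$. By \eqref{klarge}, we must have $i\ge1$ and $w(\varrho_i)\gg\h(\varrho_i)\gg(\log c)/\LL(q)$. By \eqref{klarge} again, both $w(\beta_i)$ and $w(\varrho_i)$ exceed $2\log(l+1)$. Since $\log\beta_{i-1}=\log\beta_i+l\log\varrho_i$, either $\beta_{i-1}=1$ or \eqref{induction} holds for $i-1$. As \eqref{induction} cannot hold for $i=0$, some $\beta_i$ equals 1. Then $s^k=t^l$ with $t=c_i$, and this rational number is an integer.

Extend the primes up to $P$ to a maximal independent family of generators. By Lemma \ref{lem-lin}\,(i), each $\varrho_j$ has exponents $\ll1$ with respect to this family. So the exponents of $t$ at the added members are $\ll1$, and those of $s=t^{l/k}$ are $\ll l/k$. By the same lemma the latter have denominators $\ll1$, so they vanish by \eqref{klarge}. Hence $s$ is smooth.
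\end{proof}

From now on, put
\[
\gamma_1=\frac{a^x}{c^z}=1-\frac{b^y}{u},\qquad\gamma_2=\frac{b^Y}{c^Z}=1-\frac{a^X}{v}.
\]
Under (I) we have $w(\gamma_1)\gg\log u=\h(\gamma_1)$, so that $q(\gamma_1)\ll1$ and $a^x>u/2$. The corresponding statements hold for $\gamma_2$ under (II).

\begin{lem}\label{lem-x}
After applying \eqref{swap} if necessary, {\rm(I)} holds and $x\ll1$.
\end{lem}

\begin{proof}
We may assume (I). By Lemma \ref{lem-key}, either $x\ll1$, or $a$ is smooth and $a^x=t^z$. Assume the latter. We first show that (II) holds. Put $E=P!$.

Suppose that $b^y\ge u^{1/(4E)}$. By this and \eqref{large-terms}, Lemma \ref{lem-madic} applies with $(s_1,s_2,m)=(a,c,b)$, whichever of $y,Y$ is larger. It gives
\begin{align*}
\log u\log v\ll yY\log^2b&\ll|xZ-Xz|\log a\log c\\
&\le\log u\,\log(v/a^X)+\log v\,\log(u/a^x).
\end{align*}
Since $u/a^x<2$ and $u$ is large, (II) follows.

Suppose instead that $b^y<u^{1/(4E)}$. As $b^y=c^z-t^z\ge c^{z-1}$, we have $z=1$ and $u=c=\MM$. Put $D=|yZ-Yz|$, so that $0<D\ll(\log c)^6$ by Lemma \ref{lem-minors} and Proposition \ref{prop-HL}. From \eqref{sys}, $a^{\min\{x,X\}}$ divides $b^D-1$. Every prime factor $p$ of $a$ is at most $P$, so $\nu_p(b^{ED}-1)=\nu_p(b^E-1)+\nu_p(D)$. Hence $a^{\min\{x,X\}}\le b^ED<c^{1/3}$. Since $a^x>c/2$, we get $a^X<c^{1/3}\le v^{1/3}$, and (II) holds again.

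Now apply Lemma \ref{lem-key} to $\gamma_2$. If $Y\ll1$, the assertion follows on applying \eqref{swap}. Otherwise $b$ is smooth and $b^Y=(t')^Z$. The integers $t,t'$ are smooth, coprime, greater than 1 and less than $c$, and $|\log(t/t')|\le|\log\gamma_1|+|\log\gamma_2|$. Thus $w(t/t')\gg\log\MM\ge\h(t/t')$, which contradicts \eqref{baker}.
\end{proof}

\begin{lem}\label{lem-Y}
Assume that {\rm(I)} holds and $x\ll1$. Then either $Y\ll1$, or
\begin{equation}\label{residual}
z=Z=1,\quad X<x,\quad\text{and $b$ is smooth.}
\end{equation}
\end{lem}

\begin{proof}
Put $k=xZ-Xz\ne0$ and $\theta=1-\gamma_1^{X/x}>0$. Then
\begin{equation}\label{aX}
a^X/v=(1-\theta)\,c^{-k/x}.
\end{equation}
Proposition \ref{prop-HL} gives $X\ll(\log u)^3$, so $\log(1/\theta)\gg\log u$ by (I). As $a^X<v$ and $x\ll1$, it follows that $k>0$. Put
\[
W=k\log c,\qquad R=\max\{1,Z/z\},\qquad q=q(\gamma_2).
\]
By \eqref{aX}, $|\log\gamma_2|\asymp c^{-k/x}$. Hence $w(\gamma_2)\asymp W$ and $q\asymp(\log v)/W$. Reducing \eqref{sys} modulo $b$, as in \cite{LM,MSS}, gives $c^k\equiv1\pmod b$. Hence $\log b\le W$.

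The element $\eta=1-c^{-k/x}$ of $\mathbb Q(c^{1/x})$ satisfies $\h(\eta)\ll W\ll w(\eta)$. By \eqref{aX}, the number
\[
\gamma_3=\frac{b^Y}{c^Z\eta}=1+\frac{\theta\,c^{-k/x}}{\eta}
\]
is different from 1 and has $w(\gamma_3)\gg\log u$. Further, $\h(\gamma_3)\ll\log v\ll YW$ by \eqref{large-terms}, and $q(\gamma_3)\ll R$. Lemma \ref{lem-lin}\,(ii), applied to the generators and $\eta$ with the power $b^Y$, gives
\begin{equation}\label{star}
\log u\ll W\LL(R).
\end{equation}
Since $w(\gamma_2)\gg\log c$, Lemma \ref{lem-key} leaves two cases.

\smallskip\noindent{\it Case where $Y\ll q\,\LL(q)$.}
By \eqref{large-terms}, $W\ll(Y\log b)/q\ll\LL(q)\log b$. If $y>Y$, then \eqref{large-terms} gives $R\ll1$. If $y\le Y$, then Lemma \ref{lem-madic} with $(s_1,s_2,m)=(a,c,b)$ gives
\[
\log b\log v\ll yY\log^2b\ll k\log a\log c\le W\log u.
\]
In both cases $R\ll\LL(q)$. By \eqref{star},
\[
q\ll R\,(\log u)/W\ll R\,\LL(R)\ll\LL(q).
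\]
Hence $q\ll1$ and $Y\ll1$.

\smallskip\noindent{\it Case where $b$ is smooth and $b^Y=t^Z$.}
Put $d=c-t\ge1$, which is coprime to $t$. Then \eqref{aX} reads
\begin{equation}\label{deg}
1-(1-d/c)^Z=(1-\theta)\,c^{-k/x}.
\end{equation}
The left side is at least $d/c\ge1/c$, so that
\begin{equation}\label{kx}
0<k<x.
\end{equation}
Now \eqref{star} gives $z\ll\LL(Z)$. Proposition \ref{prop-HL} gives $Z\ll(z\log c)^3$, whence $Z\ll(\log c)^4$. In particular $c$ is large, because $c^Z\ge\MM$.

It follows from \eqref{deg} that $d/c<c^{-1/x}$ and
\[
\gamma_4:=(Zd)^x/t^{x-k}=1+O(\theta+c^{-1/x}).
\]
Here $\gamma_4\ne1$, since otherwise $t$ would divide $Z^x$, which is too small. Thus $w(\gamma_4)\gg\log c\gg\h(\gamma_4)$. For each odd prime factor $p$ of $d$,
\[
\nu_p(Zd)=\nu_p(c^Z-t^Z)=X\nu_p(a).
\]
Hence $Zd=2^jZ_1a_1^X$ with integers $j\ge0$ and $Z_1,a_1\ge1$, where $Z_1\mid Z$. Apply Lemma \ref{lem-lin}\,(ii) to $\gamma_4$, with the power $(a_1^x)^X$ and the family consisting of the primes up to $P$ and of $Z_1$ if $Z_1>1$. We may take $\Theta,H\ll\log3Z$, and obtain
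\[
\log c\ll\max\{1,\,(\log c)/X\}\,\LL(Z).
\]
Since $Z\ll(\log c)^4$, this gives $X\ll\LL(Z)$. Then $xZ=Xz+k\ll\LL(Z)$, so that $X,z,Z\ll1$.

By \eqref{kx}, we have $x\ge2$ and $(x,z)\ne(2,2)$. So Proposition \ref{prop-Ko}, applied to $c^z-a^x=b^y$, shows that $z=1$. Then $X=xZ-k>x(Z-1)$. If $Z\ge2$, then $X\ge3$, and $c^Z-a^X=b^Y$ contradicts the same proposition. Hence $Z=1$ and $X=x-k<x$.
\end{proof}

If $x,Y\ll1$, then $X,y\ll1$ by \eqref{Delta}, and Proposition \ref{prop-bounded} bounds $\MM$. We conclude that, when $\MM$ is large, any two solutions can be labelled so that (I) and \eqref{residual} hold and $x\le x_0$, where $x_0$ is effectively computable in terms of $P$.

\section{Proofs of the theorems and corollaries}\label{sec-proofs}

We first give two examples of sparse numbers. Suppose that $|c-t|\le c^{1-\varepsilon}$ for a $P$-smooth integer $t$. If $c\ne t$, then $\h(c/t)\le\log2c$ and $w(c/t)\gg_\varepsilon\log c$. Hence $c$ is $P'$-sparse for some $P'\ge P$ which is computable in terms of $P$ and $\varepsilon$.

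Next, let $c=d_0g^{r_0}+\dots+d_mg^{r_m}$ with $m<n$, $r_0>\dots>r_m\ge0$ and $0<d_j<g$. Let $c_j$ be the sum of the first $j+1$ terms, and put $\tau=c_0$ and $\varrho_j=c_j/c_{j-1}$. Then
\[
\h(\varrho_j)\le\min\{\log c,\,(r_0-r_j+1)\log g\},\qquad0<\log\varrho_j<g^{r_j+1-r_0}.
\]
Thus $\h(\varrho_j)\le w(\varrho_j)+2\log g$, and $c$ is $P'$-sparse for some $P'$ depending only on $g$ and $n$.

\begin{proof}[Proof of Theorem $\ref{th-1}$]
Let $P'$ correspond to $P$ and $\varepsilon=1/2$, and let $x_0$ be the bound given by Section \ref{sec-exp} for $P'$. Put $\delta=1/(2x_0)$. Suppose that $|c-t|\le c^\delta$ and that $\MM$ is large. By Section \ref{sec-exp},
\begin{equation}\label{last}
c=a^x+b^y=a^X+b^Y,\qquad X<x\le x_0,\qquad c/2<a^x<c,
\end{equation}
where $b$ is $P'$-smooth. Then $b^Y/t=1+O(c^{-1/x})$ is $P'$-smooth and has height $\ll\log c$. By \eqref{baker} it equals 1. Hence $c-t=a^X>(c/2)^{1/x_0}$, which contradicts the choice of $\delta$.
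\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-2}$]
The second assertion follows from Section \ref{sec-exp}, applied to a pair of solutions which includes one with $z>1$. For the first, it suffices to bound $a$ in \eqref{last} when $b$ is $P$-smooth. We use Ridout's theorem, as in \cite{BuLu,LM}.

Put $a'=b^y-a^X=b^Y-a^x$. If $a'\ge2$, then $N(a',a,b)\ge2$. If $(a',a,b)$ is sporadic, Theorem \ref{th-1} bounds $a$. If it is not, then $a<b=2^r+1$, and $r$ is bounded by Zsigmondy's theorem. We may therefore assume $a'\le1$, so that $|b^Y-a^x|\le a^X$.

If $X\le x-2$, it follows that $b^{Y/x}=a+O(1/a)$. If $X=x-1$, then $b^y(b^{Y-y}-1)=a^{x-1}(a-1)$. So $a=1+jb^y$ and $b^{Y-y}=1+ja^{x-1}$ for some integer $j\ge1$. The last number is a power of $b$ exceeding $b^y$, whence $b^y\mid j+1$ and $b^y\ll\sqrt a$. Therefore $b^Y=(a-1/x)^x+O(a^{x-3/2})$. In both cases,
\[
x\,b^{Y/x}=A+O(a^{-1/2})\quad\text{with }A\in\{xa,\,xa-1\}.
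\]
Write $b^Y=b_0s^x$, where $b_0$ is free of $x$th powers. There are finitely many possibilities for $(x,b_0)$, and $s\asymp a$ is $P$-smooth. If $b_0=1$ and $a$ is large, then $xs=A$, which is impossible as $x\ge2$ and $\gcd(s,a)=1$. If $b_0>1$, then Proposition \ref{prop-Ri} with $\xi=x\,b_0^{1/x}$ leaves only finitely many $s$, hence finitely many $a$.
\end{proof}

\begin{proof}[Proofs of the corollaries]
Let $c=kg^r+d$, and take $\delta$ from Theorem \ref{th-1} with $P=\max\{k,g\}$. If $|d|\le c^\delta$, that theorem applies with $t=kg^r$. Otherwise $c$ is effectively bounded, and the theorem applies with $t=c$ and a larger $P$. This proves Corollary \ref{cor-1}. Corollary \ref{cor-2} follows from Theorem \ref{th-2} and the two examples above.
\end{proof}

\section{Open problems}

Corollary \ref{cor-1} reduces Conjecture \ref{conj} for all numbers $c=2^r\cdot3+1$ to a single finite search. We expect the bounds given by our proof to be far too large for this search to be carried out.

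Proposition \ref{prop-Ri} is the only ineffective result we have used. Theorem \ref{th-2} would become entirely effective with a solution to the following problem.

\begin{prob}
For fixed $x>X\ge1$ and $P$, bound effectively the solutions to $a^x-a^X=b^Y-b^y$ in positive integers $a,b,y,Y$, where $a,b>1$ are coprime and $b$ is $P$-smooth.
\end{prob}

Proposition \ref{prop-bounded} holds for all $c$, so the finiteness of the set of all sporadic triples is equivalent to an absolute bound for $x,y,X,Y$. Without a hypothesis on $c$ we cannot prove such a bound, even in the following special case.

\begin{prob}
Prove that $Y$ is bounded in the equation $b^Y-b=c^Z-c$, where $c>b>1$ are coprime and $Z>1$.
\end{prob}

\end{document}
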